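\documentclass[11pt,letterpaper]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\card}[1]{\lVert #1\rVert}
\newcommand{\score}[2]{\mathit{score}_{#1}(#2)}
\newcommand{\lead}[1]{\mathit{lead}(#1)}
\newcommand{\capof}[1]{\mathit{cap}(#1)}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Control Dichotomy\\ for Pure Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hemaspaandra, Hemaspaandra, and Schnoor determined the complexity of constructive control by adding voters for every polynomial-time uniform pure scoring rule. The problem is in P for $3$-approval, $1$-veto, $2$-veto, $(a,b,0,\dots,0)$, and $(2,1,\dots,1,0)$, and is NP-complete otherwise. Their hardness proof consists of eight reductions. We prove the whole theorem with two short reductions and two short algorithms. The idea is to subtract the median from the scoring vector and to use constructions that work whatever the signs of the resulting coefficients. The only results we assume are the NP-completeness of three-dimensional matching and the Edmonds--Johnson matching theorem.
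\end{abstract}

\section{Introduction}

Whoever decides who takes part in an election may be able to decide who wins it. In \emph{constructive control by adding voters} (CCAV), introduced by \citet{BTT92}, we ask whether a preferred candidate $p$ can be made a winner by recruiting a limited number of voters from a given pool. We consider this question for scoring rules, under which a vote gives $\alpha_i$ points to the candidate it ranks $i$th. Such a rule has one scoring vector for each number of candidates. It is \emph{pure} \citep{BD10} if every vector arises from the previous one by inserting a coefficient.

\citet{Lin12} classified CCAV for $k$-approval and $k$-veto. \citet*{HHS14}, henceforth HHS, extended the classification to all pure scoring rules. Their theorem underlies the later classifications of bribery and control by deleting voters \citep{HS16} and of exact control by adding voters \citep{FH23}. The hardness results of \citet{HS16} imply those of HHS, but their proofs build on HHS, and we know of no independent proof.

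HHS separate rules with ``many'' coefficients from rules with ``few,'' and subdivide the latter according to the relations among five parameters. In all they give eight reductions. We show that two are enough. Shift the scoring vector so that its median is zero, and set aside a suitable position for $p$. Every hard rule then has one of two features:
\begin{enumerate}
\item at least three of the other coefficients are nonzero, or
\item exactly two of them are nonzero, and their absolute values differ.
\end{enumerate}
Each feature gets one reduction. The two features also explain where the border lies. Regard a vote as a column of an integer program. Up to scaling, they are the two ways in which a column can fail to consist of at most two entries $\pm1$, and columns of that form are handled by matching algorithms \citep{EJ70}. (See \citealp{LL25}, for this border in integer programming generally.)

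Our gadgets descend from those of HHS. What is new is that they no longer depend on signs. In the first reduction, we pair each special position with positions on the opposite side of the median, so that approvals and vetoes can be mixed freely. In the second, we describe the added votes by their difference from a reference set, chosen so that one gadget serves all four sign patterns. Each reduction replaces four of the original eight, and neither needs purity or divisibility properties of the coefficients. On the algorithmic side, a direct dynamic program replaces the exchange argument of HHS for $(a,b,0,\dots,0)$, and one integer program covers the other easy rules.

Section~\ref{s:prelim} fixes notation. Section~\ref{s:dichotomy} states the dichotomy, gives the algorithms and the reductions, and then assembles the proof.

\section{Preliminaries}\label{s:prelim}

A \emph{vote} is a linear order on a set $C$ of $m$ candidates. A \emph{scoring vector} is a rational vector $\alpha=(\alpha_1,\dots,\alpha_m)$ with $\alpha_1\ge\dots\ge\alpha_m$. For a multiset $V$ of votes, $\score{V}{c}$ is the total number of points that $V$ gives to $c$. The winners are the candidates of maximum score. We write $\card{V}$ for cardinality; subsets and unions of multisets respect multiplicities.

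Two scoring vectors are \emph{similar} if one is obtained from the other by multiplying by a positive number and adding a constant to all coefficients. Similar vectors clearly select the same winners.

A \emph{generator} $f$ assigns to each $m\ge1$ a scoring vector $f(m)$ of length $m$. It is \emph{FP-uniform} if $f(m)$ is computable in time polynomial in $m$. It is \emph{pure} if $f(m)$ can always be obtained by deleting one coefficient of $f(m+1)$. Two generators are \emph{ultimately equivalent} if, for all but finitely many $m$, they select the same winners in every $m$-candidate election.

\section{The Control Dichotomy}\label{s:dichotomy}

\begin{definition}
An instance of $f$-CCAV consists of a candidate set $C$, a candidate $p\in C$, multisets $R$ and $U$ of registered and unregistered votes, and an integer $k\ge0$. A \emph{solution} is a multiset $A\subseteq U$ with $\card A\le k$ for which $p$ is a winner of $R\cup A$ under $f(\card C)$. The question is whether a solution exists.
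\end{definition}

\begin{theorem}[HHS]\label{t:main}
Let $f$ be an FP-uniform pure generator. Then $f$-CCAV is in P if $f$ is ultimately equivalent to one of
\begin{itemize}
\item $f_1=(1,1,1,0,\dots,0)$,
\item $f_2=(0,\dots,0,-1)$ or $f_3=(0,\dots,0,-1,-1)$,
\item $f_4=(a,b,0,\dots,0)$, for some fixed $a\ge b\ge0$,
\item $f_5=(1,0,\dots,0,-1)$,
\end{itemize}
and it is NP-complete otherwise.
\end{theorem}

HHS write $f_2$, $f_3$, and $f_5$ with $1$ added to every coefficient. They also say ``equivalent'' without ``ultimately.'' Finitely many lengths cannot affect the complexity, so their statement has to be read as above, and it is so read by \citet{FH23}.

\subsection{Polynomial-Time Results}

We may assume $k\le\card U$. Put $\lead{c}=\score{R}{p}-\score{R}{c}$. Adding $A$ makes $p$ a winner if and only if, for some number $s$,
\begin{align}
\score{A}{p}&\ge s,\label{e:p}\\
\score{A}{c}&\le s+\lead{c}\qquad\text{for all }c\ne p.\label{e:rivals}
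\end{align}
One can always take $s=\score{A}{p}$, and both algorithms try all possible values of this number. Under $f_1$ and $f_4$, a vote that gives $p$ no points never helps, so for these rules we first delete all such votes from $U$.

The first algorithm uses the following form of generalized matching.

\begin{theorem}[\citealp{EJ70}; see also \citealp{Sch03}, Chapter 36]\label{t:ej}
Let $B$ be an integer matrix in which the absolute values in each column sum to at most $2$, and let $r$ and $w$ be integer vectors. In polynomial time one can maximize $w^{T}x$ over the $0/1$ vectors $x$ with $Bx\le r$, or determine that there is no such vector.
\end{theorem}

\begin{theorem}\label{t:matching}
CCAV is in P for $f_1$, $f_2$, $f_3$, and $f_5$.
\end{theorem}

\begin{proof}
Describe $A$ by one $0/1$ variable for each vote in $U$. Under $f_2$, $f_3$, and $f_5$, a vote gives $\pm1$ to at most two candidates and $0$ to the rest. So for each integer $s$ with $|s|\le k$, Theorem~\ref{t:ej} minimizes $\card A$ subject to \eqref{e:p} and \eqref{e:rivals}. Accept if some minimum is at most $k$.

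Under $f_1$, each remaining vote gives one point to $p$ and one to each of two other candidates. For $s=0,\dots,k$, use Theorem~\ref{t:ej} to maximize $\card A$ subject to \eqref{e:rivals} alone. Accept if some maximum is at least $s$: any $s$ of the chosen votes then satisfy both \eqref{e:p} and \eqref{e:rivals}. Conversely, a solution $A$ causes acceptance at $s=\card A$.
\end{proof}

The use of matching for approval and veto rules is due to \citet{Lin12}. HHS treat $f_5$ by greedy preprocessing followed by a minimum-cost flow.

\begin{theorem}\label{t:dp}
CCAV is in P for $f_4=(a,b,0,\dots,0)$.
\end{theorem}

\begin{proof}
Each remaining vote begins with $p>c$ or with $c>p$ for some candidate $c$, and gives points only to $p$ and $c$. Try all pairs $(i,j)$ with $i+j\le k$, where $i$ added votes are to rank $p$ first and $j$ are to rank $p$ second. Put $s=ia+jb$. For $c\ne p$, let $Q_c$ be the set of pairs $(i',j')$ of nonnegative integers such that $U$ has at least $i'$ votes beginning with $p>c$, has at least $j'$ votes beginning with $c>p$, and $i'b+j'a\le s+\lead{c}$.

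A solution of type $(i,j)$ exists exactly if we can pick one pair from each $Q_c$ so that the pairs sum to $(i,j)$. To decide this, go through the candidates and maintain the set of attainable partial sums. This set always lies in $\{0,\dots,\card U\}^2$.
\end{proof}

\subsection{Hardness Results}

Both reductions start from three-dimensional matching, which is NP-complete \citep{Kar72}.

\begin{definition}
An instance of 3DM consists of disjoint sets $X$, $Y$, and $Z$ of $q$ \emph{elements} each and a set $M\subseteq X\times Y\times Z$ of $n$ \emph{triples}. The question is whether $M$ contains a \emph{cover}, that is, a set of triples in which every element occurs exactly once.
\end{definition}

We may assume $n\ge q\ge1$. Our elections have $m=6n+9$ candidates, so there are $3n+4$ positions on either side of the middle position $h=3n+5$. Throughout this subsection, $\alpha$ is a scoring vector of length $m$ with $\alpha_h=0$, given to the reduction as part of its input.

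Each reduction is also given two or three positions with nonzero coefficients, called \emph{slots}. Every unregistered vote will place $p$ in the best position that is not a slot. This position precedes $h$, so its coefficient $\pi$ is nonnegative. We call the choice of slots \emph{admissible} if
\[
\pi>0\quad\text{or}\quad\text{some slot has a negative coefficient.}
\]
Every unregistered vote will place a \emph{guard} candidate $g$ in position $h$. The remaining candidates are a set $K$, which encodes the 3DM instance, and \emph{dummies}, which bring the total to $m$. There will always be at least one dummy.

\subsubsection{Constructing Elections}

The registered votes serve only to put a cap on what each member of $K$ may gain. We build them from cyclic shifts, a standard device that HHS use as well.

\begin{lemma}\label{l:caps}
Suppose we are given $U$ as above, an integer $0\le k\le\card U$, and for each $c\in K$ a number $\capof{c}$, written out as a sum of terms $\pm\alpha_i$. In polynomial time we can compute $R$ such that any $A\subseteq U$ with $\card A\le k$ is a solution if and only if
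\begin{enumerate}
\item[(a)] $\score{A}{c}\le\capof{c}$ for all $c\in K$, and
\item[(b)] $\card A=k$ or $\pi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a dummy $d$. Take a vote with $d$ in position $i$ and another candidate $c$ in position $j$. Its $m$ cyclic shifts give all candidates the same score, and we disregard such common amounts. Exchanging $c$ and $d$ in the unshifted vote yields $m$ votes that \emph{transfer} $\alpha_i-\alpha_j$ points from $d$ to $c$. Since $\alpha_h=0$, we can in particular transfer any amount $\pm\alpha_i$.

Put $\capof{g}=0$. Term by term, transfer $-k\pi$ to $p$ and $-\capof{c}$ to each $c\in K$. If this takes $L$ transfers, all scores now have absolute value at most $L\Delta$, where $\Delta=\alpha_1-\alpha_m$. Next transfer $(2L+k)\Delta$ to each member of $K\cup\{p,g\}$. Now $p$ leads every dummy by at least $k\Delta$, which $k$ votes cannot overturn. So $A$ is a solution if and only if
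\[
\score{A}{c}\le\capof{c}-(k-\card A)\pi\qquad\text{for all }c\in K\cup\{g\}.
\]
For $c=g$ this is condition (b). Given (b), the other inequalities are (a).
\end{proof}

\subsubsection{Three Slots}

With three slots, one vote can name a whole triple. Swapping its elements with dummies is how HHS simulate $3$-veto and $4$-approval. We let each slot choose its side of the median separately.

\begin{theorem}\label{t:three}
Given a 3DM instance, $\alpha$, and an admissible choice of three slots, we can compute in polynomial time a CCAV instance that has a solution under $\alpha$ if and only if $M$ contains a cover.
\end{theorem}

\begin{proof}
Let $K=X\cup Y\cup Z$, and assign one slot to each of the classes $X$, $Y$, and $Z$. For $c\in K$, let $w_c$ be the coefficient of the slot of its class. Form a base vote with $p$ and $g$ in their positions, with each $c\in K$ after position $h$ if $w_c>0$ and before position $h$ if $w_c<0$, and with dummies in the slots and in all unused positions. There is room, because each side of $h$ has at least $3q+4$ positions. Let $u_c$ be the number of points the base vote gives to $c$. Then $w_c-u_c$ has the same nonzero sign as $w_c$.

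For each triple, $U$ contains the vote obtained from the base vote by exchanging each of its three elements with the dummy in that element's slot. Set $k=q$ and $\capof{c}=w_c+(q-1)u_c$, and apply Lemma~\ref{l:caps}. Identify $A\subseteq U$ with a set of triples, and let $n_c$ be the number of these that contain $c$. Then
\begin{equation}\label{e:three}
\score{A}{c}-\capof{c}=(n_c-1)(w_c-u_c)+(\card A-q)\,u_c.
\end{equation}
For a cover the right side vanishes, so a cover is a solution.

Conversely, let $A$ be a solution. We claim that $\card A=q$. If $\pi>0$, this is condition (b). If $\pi=0$, some slot has a negative coefficient. Each $c$ in its class has $0\le u_c\le\pi=0$, so \eqref{e:three} forces $n_c\ge1$. Hence $\card A\ge q=k$, which proves the claim.

By \eqref{e:three}, within each class we now have either $n_c\le1$ for all $c$ or $n_c\ge1$ for all $c$. The $q$ numbers $n_c$ of a class sum to $q$, so they all equal $1$, and $A$ is a cover.
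\end{proof}

\subsubsection{Two ``Unequal'' Slots}

With two slots, we represent a triple by three votes that share a candidate. HHS use these votes for vectors of the form $(\alpha_1,\alpha_2,\dots,\alpha_2,0)$. To make them work for all signs, we use the fact that leaving a vote out has the opposite effect of putting it in. The same fact is behind the duality between adding and deleting voters \citep{HS16}; here we apply it to each vote of the gadget separately.

\begin{theorem}\label{t:two}
The conclusion of Theorem~\ref{t:three} also holds for an admissible choice of two slots whose coefficients $a$ and $b$ satisfy $|a|>|b|$, provided that every position other than the slots and that of $p$ has coefficient $0$.
\end{theorem}

\begin{proof}
Let $K=X\cup Y\cup Z\cup M$. Write $[c,c']$ for a vote that gives $a$ points to $c$ and $b$ points to $c'$, with $p$ and $g$ in their positions. It gives $0$ to all other members of $K$. For each triple $t=(x,y,z)$, the set $U$ contains the votes
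\[
[x,t],\qquad [y,t],\qquad [t,z].
\]
Define a reference set $A_0\subseteq U$: the votes of the first two kinds belong to $A_0$ exactly if $b>0$, and those of the third kind exactly if $a<0$. We say that $A\subseteq U$ \emph{flips} a vote if that vote lies in just one of $A$ and $A_0$. With $\sigma=\sgn(ab)$, a flip causes the following changes relative to $A_0$.
\[
\begin{array}{l|ccc}
\text{flipped vote}&\text{score of }t&\text{score of the element}&\text{number of votes}\\ \hline
{[x,t]}\text{ or }[y,t]&-|b|&-\sigma|a|&-\sgn b\\
{[t,z]}&|a|&\sigma|b|&\sgn a
\end{array}
\]
Set $k=\card{A_0}+q(\sgn a-2\sgn b)$. This is the size reached by flipping all the votes of any $q$ triples, so $0\le k\le\card U$. Apply Lemma~\ref{l:caps} with
\[
\capof{c}=\score{A_0}{c}+
\begin{cases}
-\sigma|a|&\text{if }c\in X\cup Y,\\
\sigma|b|&\text{if }c\in Z,\\
\max(0,\,|a|-2|b|)&\text{if }c\in M.
\end{cases}
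\]
Flipping all the votes of the triples in a cover gives a set of $k$ votes that respects every cap, and hence a solution.

Conversely, let $A$ be a solution. Let $M_X$, $M_Y$, and $M_Z$ be the sets of triples whose first, second, and third vote, respectively, is flipped. Since $|a|-|b|>\max(0,|a|-2|b|)$, a triple in $M_Z$ exceeds its cap unless both of its other votes are flipped. Thus
\begin{equation}\label{e:incl}
M_Z\subseteq M_X\cap M_Y.
\end{equation}

If $\sigma=-1$, the caps of the elements say that each $x\in X$ occurs at most once in $M_X$, each $y\in Y$ at most once in $M_Y$, and each $z\in Z$ at least once in $M_Z$. So $\card{M_X},\card{M_Y}\le q\le\card{M_Z}$, and by \eqref{e:incl} all three sizes equal $q$.

If $\sigma=1$, the caps say the same with ``at most'' and ``at least'' exchanged. So the three summands of
\[
e=(\card{M_X}-q)+(\card{M_Y}-q)+(q-\card{M_Z})
\]
are nonnegative. The last column of the table gives $\card A=k-e\sgn a$. If $a<0$, then $\card A\le k$ forces $e=0$. If $a>0$, then $\pi>0$ by admissibility, and condition (b) forces $e=0$. Again all three sizes equal $q$.

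In both cases, \eqref{e:incl} now gives $M_X=M_Y=M_Z$. For each class, these $q$ triples contain every element at most once or every element at least once. Hence they form a cover.
\end{proof}

\subsection{Proof of the Dichotomy Theorem}

Call a scoring vector \emph{listed} if it is similar to one of the vectors displayed in Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
FP-uniformity puts $f$-CCAV in NP. For each fixed $m$ the problem is in P, since there are only $m!$ different votes and so at most $(\card U+1)^{m!}$ choices of $A$. The polynomial-time cases therefore follow from Theorems~\ref{t:matching} and~\ref{t:dp}.

Suppose that $f(m)$ is listed for infinitely many $m$. We show that $f$ is one of those cases. In a listed vector, all but at most three coefficients are equal. Pick a listed $f(m_0)$ with $m_0\ge7$, and subtract its most frequent coefficient from all coefficients at all lengths. By purity, every longer vector now contains at least four zeros, so the listed ones have at most three nonzero coefficients. The multiset of nonzero coefficients can only grow with $m$, and hence is eventually constant. From then on only zeros are inserted, so $f$ is ultimately equivalent to one of $f_1,\dots,f_5$.

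In the remaining case, $f(m)$ is not listed for any sufficiently large $m$, and we reduce from 3DM. Instances with a bounded number of triples are solved directly. Otherwise, compute $f(m)$ for $m=6n+9$ and subtract its middle coefficient. This gives a vector $\alpha$ that is not listed and has $\alpha_h=0\ge\alpha_m$.
\begin{itemize}
\item Let $\alpha_m<0$. If $\alpha$ has at least three nonzero coefficients, take three of their positions, including $m$, as slots and apply Theorem~\ref{t:three}. Otherwise, as $\alpha$ is not a positive multiple of $f_2(m)$, $f_3(m)$, or $f_5(m)$, it has exactly two nonzero coefficients, of different absolute values. Take their positions as slots and apply Theorem~\ref{t:two}.
\item Let $\alpha_m=0$. If $\alpha_4>0$, apply Theorem~\ref{t:three} with slots $1,2,3$, so that $\pi=\alpha_4$. Otherwise $\alpha=(\alpha_1,\alpha_2,\alpha_3,0,\dots,0)$, and $\alpha_1>\alpha_3>0$ because $\alpha$ is not listed. Apply Theorem~\ref{t:two} with slots $1$ and $3$, so that $\pi=\alpha_2$.
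\end{itemize}
All these choices are admissible: in the first item a slot has a negative coefficient, and in the second $\pi>0$. So $f$-CCAV is NP-hard under polynomial-time many-one reductions.
\end{proof}

Purity was used only in the second paragraph of this proof. Thus $f$-CCAV is NP-complete for every FP-uniform generator $f$, pure or not, that produces only finitely many listed vectors.

\end{document}
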